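\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\p}{{\mathbb P}}
\newcommand{\oo}{{\mathcal O}}
\newcommand\cupn{\mathbin{\ooalign{$\cup$\cr%
   \hfil\raise0.42ex\hbox{$\scriptscriptstyle\times$}\hfil\cr}}}

\begin{document}

\title[Algebraic equivalence and maps of curves]
{Lifting algebraic equivalence to maps of curves:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar and Tian proved that maps from nodal curves to a smooth projective
variety, with algebraically equivalent images, become deformation equivalent
once a common curve is attached to them. We give a short proof of this theorem
and of its refinement over perfect fields. The proof works in every
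characteristic and does not need the target to be smooth.
\end{abstract}

\maketitle

Take two morphisms from proper nodal curves to a projective scheme $X$ whose
image cycles are algebraically equivalent. Usually neither deforms to the
other. Koll\'ar and Tian \cite{KT} discovered that, for smooth $X$, every
obstruction disappears after one and the same curve is attached to both.
We prove their theorem in the following form. As in their paper, $C\cupn R$
denotes a curve obtained by identifying finitely many smooth points of $C$ with
equally many smooth points of $R$.

\begin{thm}\label{main.thm}
Let $X$ be a connected projective scheme over an algebraically closed field $K$.
Let $\pi_i:C_i\to X$, for $i=1,\dots,m$, be morphisms from proper nodal curves,
and suppose that the cycles $(\pi_i)_*[C_i]$ lie in one algebraic equivalence
class. Then there exist a connected nodal curve $\pi_R:R\to X$, a connected
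projective curve $B$ with smooth points $b_i$, and a diagram
$$
\begin{array}{ccccc}
C_i\cupn R & \subset & S & \stackrel{\pi}{\longrightarrow} & X\\
\downarrow & & \downarrow & & \\
b_i & \in & B & &
\end{array}
$$
in which
\begin{enumerate}
\item $S\to B$ is flat and proper, and all its fibers are connected nodal curves,
\item the fiber over $b_i$ is $C_i\cupn R$, and on it $\pi|_{C_i}=\pi_i$ and
$\pi|_R=\pi_R$.
\end{enumerate}
\end{thm}

The curve $R$ is built in a single step, so its field of definition is easy to
control. Write $\chi(C)$ for $\chi(C,\oo_C)$.

\begin{thm}\label{main.thm.k}
In Theorem~\ref{main.thm}, suppose that $K$ is the algebraic closure of a
perfect field $k$, that $X$ is defined over $k$, and that the $\pi_i:C_i\to X$
are defined over an intermediate field $L$. If all the $\chi(C_i)$ are equal,
then we can arrange that $R\to X$ is defined over $k$ and that every
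$C_i\cupn R\to X$ is defined over $L$.
\end{thm}

For smooth varieties these are \cite[Thms.~1--2]{KT}.

\begin{say}[Earlier work]
The proof in \cite[Secs.~1--5]{KT} compares maps to a fixed reducible curve by
a sequence of elementary changes. It lifts each change by gluing in moving
families of complete intersection curves, and then removes the triple points
that this creates. The arithmetic version also uses the results on residue
fields in \cite[Sec.~9]{KT}. None of these steps is needed here. Their place is
taken by Lemma~\ref{trace.lem} and Proposition~\ref{absorb.prop}.

Several ideas are kept from \cite{KT}: representing an algebraic equivalence by
nodal families, comparing covers of a curve $D$ by a linear equivalence on
$D\times\p^1$, moving attaching points past nodes, and adding Galois conjugates.
Before \cite{KT}, Voisin had to compare different gluings of the same
components in her work on rationally connected threefolds. She used nodal
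curves on an auxiliary surface; see \cite{Voi1} and \cite[Sec.~1.3]{Voi2}.
Covers and dual graphs are compared by adding and subtracting maps in
\cite[Examples~3.12--13]{Tian}. We deal with contracted components through the
connectedness of $\overline{\mathcal M}_{g,n}$. This is a familiar way to
connect stable maps; compare \cite{KP}.
\end{say}

\begin{say}[Steps of the proof]
Let $m=2$. The skeleton of a curve mapping to $X$ is what remains after
normalizing it and discarding the contracted components. In
Section~\ref{skel.sec} we find curves $U_j$, and deformations $V_j$ of them,
such that $C_1\amalg\coprod_j U_j$ and $C_2\amalg\coprod_j V_j$ have the same
skeleton. Each deformation keeps one marked point fixed in $X$, so it can still
be performed after $U_j$ is attached to another curve. To get such a point, we
let the moving curve ride on the fixed curve traced out by one of its points.

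In Section~\ref{slide.sec} we get rid of the dependence on how the components
are glued. Suppose that two copies of a component are joined, at corresponding
points, by a contracted curve. One unit of its genus can be turned into a node
between the two copies, and this node slides to any other pair of corresponding
points. So, if a curve of large genus contains a suitable model of all of its
components, then everything can be glued to the model. After that only the
skeleton and the genus matter.

The curve $R$ is made of such a model, the $U_j$, and many elliptic tails.
\end{say}

\section{Notation and standard facts}

We work over $K$ until (\ref{pf.k.say}). Points are closed points.

\begin{defn}
A {\it curve over $X$} is a nonempty, proper, nodal, possibly disconnected curve
with a morphism $\pi$ to $X$. Isomorphisms and gluings are always compatible
with $\pi$. A connected subcurve is {\it contracted} if $\pi$ is constant on it.
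The {\it genus} of a connected curve is $g(C)=1-\chi(C)$. An {\it elliptic tail}
is a contracted smooth curve of genus 1, attached at one point.

A {\it family} is a flat, proper morphism $S\to B$ whose fibers are nodal curves,
together with a morphism $\pi:S\to X$. The base $B$ is a smooth, connected,
projective curve. Marked points and marked sections are disjoint and avoid the
nodes. We write $C\sim C'$ for the equivalence relation generated by being
fibers of one family.
\end{defn}

\begin{say}[Gluing]\label{glue.say}
If two marked sections of a family induce the same morphism $B\to X$, then
identifying them gives a family \cite[Sec.~3]{Knu}. If $N$ is a smooth curve,
then blowing up distinct points of $B\times N$ also gives a family over $B$.
Each blow-up adds a contracted $\p^1$ to a fiber and separates two sections
that cross transversally at its center.

Two families that have a fiber in common can be glued along it. The result is
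flat and proper over the one-point union of the bases
\cite[Thms.~2.2 and 5.4]{Fer}. Thus curves $W_1\sim\cdots\sim W_m$ are fibers of
one flat, proper morphism with nodal fibers over a chain of smooth projective
curves, compatibly with the maps to $X$. If we insert the constant families
$\p^1\times W_i$ into the chain, then each $W_i$ occurs over a smooth point.
For Theorem~\ref{main.thm} it is therefore enough to find connected curves with
$C_1\cupn R\sim\cdots\sim C_m\cupn R$.
\end{say}

\begin{say}[Results that we use]\label{facts.say}
The following hold in all characteristics.

(\ref{facts.say}.1) The 1-cycles on $X$ that are algebraically equivalent to 0
are generated by the differences $[Z_b]-[Z_c]$. Here $B$ is a smooth, connected,
projective curve, $b,c\in B$, and $Z\subset B\times X$ is an integral surface
that dominates $B$ \cite[Sec.~10.3]{Ful}.

(\ref{facts.say}.2) Let $Y$ be a projective $K$-scheme and $B$ as above. Take a
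smooth, connected, projective, 1-pointed curve over $\overline{K(B)}$ with a
nonconstant morphism to $Y_{\overline{K(B)}}$. It is the geometric generic fiber
of a family of connected, 1-pointed curves over $Y$, whose base is a finite
cover of $B$. This is stable reduction for maps \cite[Sec.~2]{AO}.

(\ref{facts.say}.3) Two abstract connected, $n$-pointed nodal curves of the same
genus are joined by a chain of families of $n$-pointed curves. For stable curves
this is the connectedness of the proper stack $\overline{\mathcal M}_{g,n}$
\cite{DM, Knu}. In general, add the same large number of marked points to make
both curves stable, and then ignore the extra sections.
\end{say}

\section{Cycles and skeleta}\label{skel.sec}

\begin{defn}\label{based.defn}
The {\it skeleton} $N(C)$ of a curve $C$ over $X$ is the normalization of the
union of its noncontracted irreducible components. It may be empty. Let $F$ be
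the free abelian group on the isomorphism classes of smooth, connected curves
that are finite over $X$. We identify a skeleton, up to isomorphism, with the
sum of its components in $F$.

Connected, 1-pointed curves $U,V$ form a {\it based pair} if they are fibers of
a 1-pointed family whose section is mapped to a single point $x\in X$. Let $W$
be any curve with a smooth point $w$ over $x$. Gluing this family to $B\times W$
along $B\times\{w\}$ shows that
$$
W\cupn U\sim W\cupn V.
\eqno{(\ref{based.defn}.1)}
$$
Let $F_0\subset F$ be the subgroup generated by the $N(V)-N(U)$ for all based
pairs. Congruence modulo $F_0$ is denoted by $\equiv$.
\end{defn}

The goal of this section is the next statement. Its proof follows two lemmas.

\begin{prop}\label{skel.prop}
If $\pi_*[C]$ and $\pi_*[C']$ are algebraically equivalent, then
$N(C)\equiv N(C')$.
\end{prop}

\begin{lem}\label{trace.lem}
Let $T\to B$ be any family of connected, 1-pointed curves over $X$. Then
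$N(T_b)\equiv N(T_c)$ for all $b,c\in B$.
\end{lem}

Proof. Let $\sigma$ be the marked section and fix $o\in B$. Let $Q$ be the
blow-up of $B\times B$ at $(o,o)$. It is a family over $B$ by the first
projection, and we map it to $X$ by $\pi\circ\sigma\circ{\rm pr}_2$. The strict
transforms of the diagonal and of $B\times\{o\}$ are disjoint sections of $Q$.
The first has the same map to $X$ as $\sigma$, so we can glue $Q$ to $T$ along
it. The second is mapped to the point $\pi(\sigma(o))$. Hence $T_b\cupn Q_b$ and
$T_c\cupn Q_c$ form a based pair. Since $N(Q_b)=N(Q_c)$, we are done. \qed

\begin{lem}\label{reduction.lem}
Let $Y$ be a projective scheme, $B$ a smooth, connected, projective curve, and
$Z\subset B\times Y$ a closed subscheme that is flat of pure relative dimension 1
over $B$. Then there are a finite cover $\beta:B'\to B$ and a finite disjoint
union $T\to B'$ of families of connected, 1-pointed curves over $Y$, such that
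the image cycle of $T_b$ is $[Z_{\beta(b)}]$ for every $b\in B'$.
\end{lem}

Proof. Write the cycle of the geometric generic fiber of $Z$ as a sum of
integral curves, with repetitions. Normalize each of them, mark a point, and
apply (\ref{facts.say}.2) over a common cover $B'$. Let $T$ be the disjoint union
of the resulting families. On $B'\times Y$, compare the push-forward of $[T]$
with $[B'\times_BZ]$. All components of these 2-cycles dominate $B'$, and the
cycles agree on the geometric generic fiber, so they are equal. Now take their
fibers over $b$. This commutes with proper push-forward, and for a flat family
it gives the cycle of the scheme-theoretic fiber \cite[Sec.~10.1]{Ful}. \qed

\begin{say}[Proof of Proposition~\ref{skel.prop}]\label{skel.pf}
First let $f:A\to D$ be a degree $d$ morphism between smooth, connected curves
that are finite over $X$. We allow $f$ to be inseparable. We claim that
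$$
A\equiv d\cdot D.
\eqno{(\ref{skel.pf}.1)}
$$
Pick $a\in A$ and a rational function $h$ on $A$ with a simple zero at $a$ and no
other zero on $f^{-1}(f(a))$. The map $(f,h):A\to Y:=D\times\p^1$ is unramified at
$a$, and no other point has the same image as $a$. So it is birational onto its
image $A_1$. We have $\oo_Y(A_1)\cong{\mathcal L}\boxtimes\oo_{\p^1}(d)$ for a
line bundle $\mathcal L$ on $D$, and $H^0(D,{\mathcal L})\neq0$ by the K\"unneth
formula. Thus $A_1$ is linearly equivalent to an effective divisor
$$
A_2=D\times\{t_1,\dots,t_d\}+(\mbox{fibers of }Y\to D),
$$
where the $t_j$ are distinct.

Apply Lemma~\ref{reduction.lem} to the pencil spanned by $A_1$ and $A_2$. We get
fibers $T_b,T_c$ with image cycles $A_1,A_2$. View them as curves over $X$ through
$Y\to D\to X$. Each component of $A_1$ or $A_2$ that dominates $D$ has
multiplicity 1, so exactly one component of the corresponding fiber maps onto
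it, and does so birationally. All other components of $T_b$ and $T_c$ are
contracted in $X$. Therefore $N(T_b)=A$ and $N(T_c)=d\cdot D$, and
Lemma~\ref{trace.lem} gives (\ref{skel.pf}.1).

Let $\nu$ be the homomorphism from the group of 1-cycles on $X$ to $F$ that sends
an integral curve to its normalization. By (\ref{skel.pf}.1),
$$
N(C)\equiv\nu\bigl(\pi_*[C]\bigr)\quad\mbox{for every curve $C$ over $X$.}
\eqno{(\ref{skel.pf}.2)}
$$
It remains to see that $\nu$ maps the generators in (\ref{facts.say}.1) to $F_0$.
Apply Lemma~\ref{reduction.lem} to $Z\subset B\times X$ and choose $b',c'\in B'$
over $b,c$. Then (\ref{skel.pf}.2) and Lemma~\ref{trace.lem} give
$\nu[Z_b]\equiv N(T_{b'})\equiv N(T_{c'})\equiv\nu[Z_c]$. \qed
\end{say}

\section{Sliding tails and nodes}\label{slide.sec}

In this section $C$ and $C'$ are connected curves over $X$ with nonempty skeleta.

\begin{defn}\label{pattern.defn}
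Let $G$ be a connected component of a fiber of $C\to X$, with its reduced
structure. It is a point or a contracted subcurve. Its preimage $P\subset N(C)$
is a nonempty finite set, which we call a {\it block}. The {\it weight} $w(P)$ is
the genus of $G$, or 0 if $G$ is a point. The {\it pattern} of $C$ is
$N(C)\to X$ together with its partition into blocks. The weights are not part
of the pattern.

Almost all blocks are single points of weight 0, and
$$
\chi(C)=\chi\bigl(N(C)\bigr)+\textstyle{\sum_P}\bigl(1-w(P)-\#P\bigr).
\eqno{(\ref{pattern.defn}.1)}
$$
The connectedness of $C$ gives the following.

(\ref{pattern.defn}.2) If a nonempty union of components of $N(C)$ is also a
union of blocks, then it is all of $N(C)$.
\end{defn}

\begin{say}[Two families]\label{slide.say}
Let $\bar C\supset N(C)$ be the normalization of $C$, and $A$ a component of
$N(C)$. The constant family $A\times\bar C\to A$ has the diagonal section
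$\Delta\subset A\times A$. It also has a constant section for each point of
$\bar C$ over a node of $C$. Blow up the points where $\Delta$ crosses these
constant sections, and then glue the constant sections in pairs, as in $C$.

We obtain a family over $A$ with marked section $\Delta$. Its fiber over $a$ is
$C$, marked at $a$, unless $a$ lies over a node. In that case a contracted $\p^1$
is inserted at the node and carries the marked point. All fibers have the same
pattern and weights as $C$. We use this construction in two ways.

(\ref{slide.say}.1) Let $(E,0)$ be an elliptic curve. Map $A\times E$ to $X$
through $A$, and glue $A\times\{0\}$ to $\Delta$. The fiber over $a$ has the
pattern of $C$. The weight of the block of $a$ goes up by 1, and the other
weights do not change.

(\ref{slide.say}.2) Let $A'\neq A$ be another component of $N(C)$, with an
isomorphism $A\to A'$ over $X$, written $a\mapsto a'$. Treat its graph
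$\Delta'\subset A\times A'$ in the same way as $\Delta$, at the same time, and
then glue $\Delta$ to $\Delta'$. The fiber over $a$ has genus $g(C)+1$. Its
pattern is obtained from that of $C$ by uniting the blocks of $a$ and $a'$. If
these blocks coincide, then the pattern is unchanged.
\end{say}

\begin{lem}\label{pattern.lem}
If $C$ and $C'$ have isomorphic patterns and the same genus, then $C\sim C'$.
\end{lem}

Proof. Identify the patterns and call the skeleton $N$. Assume first that the
weights also agree. Let $P_1,\dots,P_r$ be the blocks that contain a point over a
node of $C$ or of $C'$. Blow up $\p^1\times\bar C$ at the points $(0,p)$ for
$p\in\bigcup_sP_s$, and glue the constant sections over the nodes as in $C$.
The fibers over $1$ and $0$ show that
$$
C\sim N\cupn\textstyle{\coprod_s}G_s,
$$
where $G_s$ is a connected, contracted curve of genus $w(P_s)$, attached along
$P_s$. Similarly $C'\sim N\cupn\coprod_sG'_s$. By (\ref{facts.say}.3) we can
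deform each $G_s$, with its attaching points, to $G'_s$, while the rest of the
curve stays fixed. So $C\sim C'$.

In general, (\ref{pattern.defn}.1) shows that $C$ and $C'$ have the same total
weight. Thus it is enough to move one unit of weight from a block $P$ to any
other block $P'$ by deformations. By (\ref{pattern.defn}.2) this can be done in
steps, in each of which some component $A$ of $N$ contains points $a\in P$ and
$c\in P'$. Replacing the relevant $G_s$, we get a curve with the pattern and
weights of $C$, except that $w(P)$ is lowered by 1. Apply (\ref{slide.say}.1) to
it. The fiber over $a$ is equivalent to $C$ by the first part, and the fiber over
$c$ has the desired weights. \qed

\begin{defn}\label{adapted.defn}
Adding elliptic tails shows that the pattern of $C$ occurs in every genus
$g\geq g(C)$. By Lemma~\ref{pattern.lem}, all curves of genus $g$ with this
pattern lie in one $\sim$-class, which we denote by $\langle C\rangle_g$.

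Let $M$ be a smooth curve that is finite over $X$, and $\Sigma\subset X$ a finite
set. We say that $C$ is {\it adapted} to $(M,\Sigma)$ if we can write
$N(C)=M\amalg M'$ such that
\begin{enumerate}
\item each component of $M'$ is isomorphic to a component of $M$,
\item each block with more than one point lies over $\Sigma$, and
\item for each $x\in\Sigma$, the points of $M$ over $x$ belong to a single block.
\end{enumerate}
\end{defn}

\begin{prop}\label{absorb.prop}
If $C$ and $C'$ are adapted to $(M,\Sigma)$ and $N(C)\cong N(C')$, then
$\langle C\rangle_g=\langle C'\rangle_g$ for all $g\gg0$.
\end{prop}

Proof. Call a point of $N(C)$ {\it loose} if it lies over $\Sigma$ and its block
is disjoint from $M$. If there are no loose points, then the blocks over $\Sigma$
are the whole fibers of $N(C)\to X$, and all other blocks are single points.
Such a pattern is determined by the skeleton. Hence it is enough to show that,
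if $C$ has a loose point, then there is an adapted curve $C^+$ with the same
skeleton and fewer loose points, such that
$\langle C\rangle_g=\langle C^+\rangle_g$ for all $g>g(C)$.

Consider the union of the components of $N(C)$ that contain a loose point. It is
nonempty and disjoint from $M$. If all of its points over $\Sigma$ were loose,
it would be a union of blocks by (\ref{adapted.defn}.2), contradicting
(\ref{pattern.defn}.2). So some component $A\subset M'$ contains a loose point
$c$, and also a point $a$ over $\Sigma$ that is not loose. Choose an isomorphism
from $A$ to a component $A'\subset M$. By (\ref{adapted.defn}.3), the points $a$
and $a'$ are in the same block.

Apply (\ref{slide.say}.2) to $C$ and let $C^+$ be the fiber over $c$. It is
adapted, and it has fewer loose points, since the block of $c$ now contains
$c'\in M$. For $g>g(C)$, apply (\ref{slide.say}.2) instead to a curve of genus
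$g-1$ with the pattern of $C$. The fibers over $a$ and $c$ have genus $g$, and
their patterns are those of $C$ and $C^+$. Thus
$\langle C\rangle_g=\langle C^+\rangle_g$. \qed

\section{Proof of Theorems~\ref{main.thm}--\ref{main.thm.k}}

We may assume that $\dim X>0$. Otherwise, work in
$X\times\p^1\supset X\times\{0\}$ and project to $X$ at the end.

\begin{say}[Proof of Theorem~\ref{main.thm}]\label{pf.say}
Based pairs may be repeated and reversed. So Proposition~\ref{skel.prop} gives
finitely many based pairs $(U_j,V_j)$ for $j\in J$, and disjoint subsets
$J_i\subset J$, such that
$N(C_1)-N(C_i)=\sum_{j\in J_i}\bigl(N(V_j)-N(U_j)\bigr)$. It follows that
$$
N(C_i)+\textstyle{\sum_{j\in J_i}}N(V_j)+\sum_{j\in J\setminus J_i}N(U_j)
\quad\mbox{is independent of $i$.}
\eqno{(\ref{pf.say}.1)}
$$
Choose the following, in this order.
\begin{enumerate}
\item[(a)] Finite sets $\Lambda_i\subset C_i$ of smooth points, meeting every
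connected component, such that $\chi(C_i)-\#\Lambda_i$ is independent of $i$.
\item[(b)] A connected, reduced, 1-dimensional closed subscheme $D\subset X$ that
contains the images of all the $C_i,U_j,V_j$. It exists because $X$ is connected
and projective.
\item[(c)] A smooth curve $M$ with a finite surjection to $D$, containing a copy
of every component of the skeleta of the $C_i,U_j,V_j$. For example, take the
disjoint union of these skeleta and the normalization of $D$.
\item[(d)] A finite set $\Sigma\subset D$ that contains the singular points of
$D$, the images of the $\Lambda_i$, and the images of all nodes and marked points
of the $C_i,U_j,V_j$.
\end{enumerate}

For $x\in\Sigma$, let $H_x$ be a copy of $\p^1$ mapped to $x$. To {\it attach} a
point that lies over $x$ means to identify it with a smooth point of $H_x$ that
has not yet been used. Attach all points of $M$ over $\Sigma$, attach the marked
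point of every $U_j$, and add $e$ elliptic tails to each $H_x$. This is the curve
$R$. It is connected. Indeed, a component of $M$ meets $H_x$ for every
$x\in\Sigma$ on its image, $D$ is connected, and $\Sigma$ is nonempty and
contains all intersection points of the components of $D$.

Attaching the points of $\Lambda_i$ gives a connected curve $W_i=C_i\cupn R$. Let
$W'_i$ be obtained from $W_i$ by replacing $U_j$ with $V_j$ for every $j\in J_i$.
Then $W_i\sim W'_i$ by (\ref{based.defn}.1).

Each $W'_i$ is adapted to $(M,\Sigma)$. Condition (\ref{adapted.defn}.1) holds by
(c), condition (\ref{adapted.defn}.2) holds because all nodes of $W'_i$ lie over
$\Sigma$, and (\ref{adapted.defn}.3) holds because the $H_x$ are connected. The
skeleta of the $W'_i$ are isomorphic by (\ref{pf.say}.1). The $W'_i$ have a common
genus $g$ by (a), since
$$
\chi(W'_i)=\chi(W_i)=\chi(R)+\chi(C_i)-\#\Lambda_i.
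$$
As $e$ grows, $g$ tends to infinity while the patterns of the $W'_i$ stay the
same. So, for $e\gg0$, Proposition~\ref{absorb.prop} shows that
$$
C_i\cupn R\sim W'_i\sim W'_1\sim C_1\cupn R\quad\mbox{for every $i$.}
$$
By (\ref{glue.say}), this proves the theorem. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{main.thm.k}]\label{pf.k.say}
We check that the choices in (\ref{pf.say}) can be made over the required fields.
The $\pi_i$ descend to a finite subextension of $L/k$, so we may assume that
$L/k$ is finite.

{\it The sets $\Lambda_i$.} Since $L$ is perfect, there is a dense open subset
$O\subset{\mathbb A}^1_L$ such that each $C_i$ has a dense open subset that is
finite and \'etale over $O$, say of degree $d_i$. Now $O$ contains reduced finite
subschemes of every large degree: use $L$-points if $L$ is infinite, and a single
closed point if $L$ is finite. Take a large common multiple $n$ of the $d_i$, and
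let $\Lambda_i$ be the preimage of such a subscheme of degree $n/d_i$. It is
defined over $L$, has $n$ geometric points, and meets every geometric component
of $C_i$. As the $\chi(C_i)$ are equal, (a) holds.

{\it The curves.} If a pointed curve over $X$ is defined over a finite Galois
extension of $k$, then we can regard it as a $k$-scheme. Over $K$ this is the
disjoint union of its conjugates. Do this for each $U_j$. Add the new conjugates
to the list as trivial pairs $(U,U)$, with indices outside all the $J_i$. Then
(\ref{pf.say}.1) still holds, and $\coprod_jU_j$ is defined over $k$, together
with its set of marked points. Next choose $D$ so that it also contains a whole
Galois orbit of points. The union of its conjugates is then connected, and we
use this union as $D$. Finally, replace $M$ by the disjoint union of its
conjugates, and take $\Sigma$ to be Galois invariant. Thus (b--d) hold with
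$D,M,\Sigma$ defined over $k$.

{\it The gluing.} Let $\Theta\to\Sigma$ be the disjoint union of the following
reduced finite $k$-schemes: the reduced preimage of $\Sigma$ in $M$, the marked
points of $\coprod_jU_j$, the $\Lambda_i$ regarded as $k$-schemes, and $e$ copies
of $\Sigma$. By the primitive element theorem, each point of $\Theta$ embeds into
$\p^1_k\setminus\{0,\infty\}$. Take one $\p^1_k$ for each point, and join these
at $0$ and $\infty$ to form a chain $H$. Then $\Theta$ embeds, over $\Sigma$, into
the smooth locus of $\Sigma\times H$.

Use the fibers of $\Sigma\times H\to\Sigma$ as the curves $H_x$. This changes
neither the patterns nor the genera in (\ref{pf.say}). Along the embedding of
$\Theta$, attach $M$, the $U_j$, and $e$ copies of $\Sigma\times E$, where $E$ is
an elliptic curve over $k$. The resulting $R\to X$ is defined over $k$. The
remaining $k$-embeddings $\Lambda_i\to R$ induce $L$-embeddings of the
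$\Lambda_i$ into the smooth locus of $R_L$, compatible with the maps to $X_L$.
Gluing along these, we get the curves $C_i\cupn R$ over $L$. \qed
\end{say}

\end{document}
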